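\documentclass[reqno]{amsproc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1.03in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Gtwo}{\mathrm G_2}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fs}{\mathfrak s}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\cyc}{\mathfrak S}
\newcommand{\Vb}{\overline V}
\newcommand{\qb}{\overline{\mathfrak q}}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\Lie}{Lie}
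\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Irreducible Hermitian holonomy with parallel torsion]
{Irreducible holonomy of Hermitian connections with parallel torsion: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\nabla$ be a Hermitian connection on a Hermitian manifold of complex dimension at least two. L.~Ni proved that if its torsion is parallel and nonzero, and its restricted holonomy is complex irreducible, then the curvature is parallel and the holonomy representation is a complexified adjoint representation or that of $\Gtwo$ on $\C^7$. His proof rests on the Cleyton--Swann theorem and on the Dickinson--Kerr classification of homogeneous spaces with two isotropy summands. We give a short proof which uses neither. The Bianchi identities and textbook Lie theory show that the highest weight of the representation is a root, and two reflections then single out $\Gtwo$. One computation realizes all the representations on the list.
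\end{abstract}

\maketitle

\section{Introduction}

In this paper we give a direct proof of the Berger type list obtained by Ni \cite{Ni} for Hermitian connections with parallel torsion. Throughout, $(M^n,g,J)$ is a connected complex manifold of complex dimension $n$ with a Hermitian metric, and $\nabla$ is a \emph{Hermitian connection}, that is, $\nabla g=\nabla J=0$. Its torsion and curvature are
\[
T(X,Y)=\nabla_XY-\nabla_YX-[X,Y],\qquad
R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}.
\]
When $\nabla T=0$, the first Bianchi identity reads
\begin{equation}\label{eq:bianchi}
\cyc\,R(X,Y)Z=\cyc\,T(T(X,Y),Z),
\end{equation}
where $\cyc$ is the cyclic sum. All tensors are extended complex multilinearly. Fix $p\in M$, write $H=\Hol^0_p(\nabla)$ for the restricted holonomy group, and put
\[
\fh=\Lie(H)\otimes_\R\C,\qquad V=T_p^{1,0}M,\qquad \Vb=T_p^{0,1}M.
\]
Note that $\fh$ denotes the \emph{complexified} holonomy algebra.

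\begin{theorem}[The holonomy list, {\cite[Theorem 1.1]{Ni}}]\label{thm:main}
Assume that $n\geq2$, that $T$ is parallel and nonzero, and that $V$ is an irreducible complex representation of $H$. Then $\nabla R=0$, and $(H,V)$ is unitarily equivalent to one of
\begin{enumerate}
\item[(i)] $(\Ad(K),\fk_\C)$, for a compact connected Lie group $K$ with simple Lie algebra $\fk$;
\item[(ii)] $(\Gtwo,\R^7\otimes_\R\C)$, for the compact group $\Gtwo$ with its standard action on $\R^7$.
\end{enumerate}
In particular $V$ is of real type, and $H\subseteq\mathrm{SO}(n)\subseteq\mathrm{SU}(n)$ in a suitable unitary basis. Conversely, each of these pairs arises from such a connection on a non-K\"ahler Hermitian manifold.
\end{theorem}

The same lemmas give the companion statement for the two canonical connections.

\begin{theorem}[Chern and Bismut holonomy, {\cite[Theorem 1.2]{Ni}}]\label{thm:canonical}
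A Chern connection never satisfies the hypotheses of Theorem~\ref{thm:main}. The pairs which arise from Bismut connections satisfying them are exactly those in \textup{(i)}.
\end{theorem}

The proof of Theorem~\ref{thm:main} in \cite{Ni}, the only earlier one known to us, depends on two classification results. To show that $V$ is of real type, it combines the Bismut case with the theorem of Cleyton and Swann \cite{CS} on real irreducible holonomy, as corrected by Moroianu and Schwahn \cite{MS}. It then separates three cases for the radical of the Nomizu algebra. In the semisimple case it passes to the compact dual and reads off the answer from the corrected Dickinson--Kerr classification \cite{DK} and its extension in \cite{PZ}.

We use none of these results, and no list of representations or of homogeneous spaces. Suppose that $V$ is not the adjoint representation. The argument has three steps.
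\begin{enumerate}
\item The mixed part of the torsion spans, together with $\fh$, a semisimple Lie algebra. Its Killing form gives an invariant symmetric form on $V$, and this forces $\nabla R=0$.
\item In the Nomizu algebra $\fh\oplus V\oplus\Vb$, each $y\in V$ commutes with its image $y'$ under an equivariant isomorphism $V\to\Vb$.
\item If the highest weight of $V$ were not a root, then some pair $y,y'$ would act on a plane by two matrices which do not commute. So it is a short root, and two reflections exclude all root systems but $\Gtwo$.
\end{enumerate}

Several auxiliary arguments are taken from earlier work, and are proved here in full. Lemma~\ref{lem:basic}, the use of Whitehead's lemma in Lemma~\ref{lem:semisimple}, and the $\Gtwo$ and Bismut examples follow \cite{Ni}; see also \cite{Ni-JGA}. Deducing $\nabla R=0$ from the absence of algebraic curvature tensors is the method of \cite{CS,Ni}. Lemma~\ref{lem:cyclic} is classical; compare \cite{PRV}. Lie algebras of the shape $\fh\oplus V\oplus V$ are familiar from the work of Mikheev and Grishkov on triality and Malcev algebras (see \cite{EO}), but we do not need that theory.

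Sections~\ref{sec:torsion} and \ref{sec:general} derive the list, Section~\ref{sec:examples} realizes it, and Section~\ref{sec:canonical} proves Theorem~\ref{thm:canonical}. The appendix states the textbook facts (A1)--(A5) that we quote.

\section{The mixed torsion and the curvature}\label{sec:torsion}

In this section and the next we assume the hypotheses of Theorem~\ref{thm:main}. By parallel transport they hold at every point.

\subsection{The holonomy algebra}
Since $\Lie(H)\subseteq\mathfrak u(V)$, the algebra $\fh$ is reductive and acts faithfully on $V$ and on $\Vb$, which $g$ identifies with $V^*$. Both modules are irreducible of dimension at least two. So $\fh\ne0$, and neither module has a nonzero fixed vector. The tensor $T$ is $H$-invariant, and $T(V,V)\subseteq V$ because $J$ is integrable and parallel. We call $V$ \emph{adjoint} if $\fh$ is simple and $V\cong\fh$ as an $\fh$-module.

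\begin{lemma}\label{lem:basic}
The algebra $\fh$ is semisimple. Moreover:
\begin{enumerate}
\item[(a)] If $V$ is not adjoint, then neither $V$ nor $\Vb$ is isomorphic to a submodule of $\fh$. Hence every invariant bilinear pairing of $\fh$ with $V$ or $\Vb$ is zero.
\item[(b)] If $T$ restricts to a nonzero Lie bracket on $V$, then $V$ is adjoint.
\end{enumerate}
\end{lemma}

\begin{proof}
A central element of $\fh$ acts by a scalar $c$ on $V$ and by $-c$ on $\Vb$. It therefore acts on each type component of $T$ by an odd multiple of $c$. As $T$ is invariant and nonzero, $c=0$. Thus $\fh$ is semisimple.

(a) An irreducible submodule of $\fh$ is a simple ideal, and the other simple ideals act trivially on it. If it is isomorphic to $V$, faithfulness shows that it equals $\fh$. The remaining claims follow because $\fh$ is self-dual.

(b) The derived algebra and the radical of $(V,T)$ are $H$-invariant. The former is nonzero, hence equal to $V$. The latter is then proper, hence zero. By (A1), $\fh$ is a submodule of $\ad(V)\cong V$, and irreducibility gives $\fh\cong V$.
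\end{proof}

\subsection{The Lie algebra spanned by the mixed torsion}
Define an equivariant linear map
\[
S:V\longrightarrow\mathfrak{gl}(\Vb),\qquad S_x\xi=\text{the $\Vb$-component of }T(x,\xi).
\]
Since $T$ is real, the $V$-component of $T(x,\bar y)$ is $-\overline{S_y\bar x}$. So the two components of $T$ on $V\times\Vb$ are either both zero or both nonzero. The $\Vb$-component of \eqref{eq:bianchi} for $x,y\in V$ and $\xi\in\Vb$ is
\begin{equation}\label{eq:S}
R(x,y)\xi=S_{T(x,y)}\xi-[S_x,S_y]\xi .
\end{equation}

\begin{proposition}\label{prop:S}
If $V$ is not adjoint, then $S$ is injective and $\fs=\fh\oplus S(V)$ is a semisimple subalgebra of $\mathfrak{gl}(\Vb)$. Adjoint or not, $V$ carries a nondegenerate invariant symmetric bilinear form $(\cdot,\cdot)$.
\end{proposition}

\begin{proof}
If $V$ is adjoint, take the Killing form of $\fh$. Assume that it is not. If $S=0$, then $T(V,\Vb)=0$, so $T$ is nonzero on $V\times V$. Also $R(V,V)=0$ by \eqref{eq:S}, so \eqref{eq:bianchi} is the Jacobi identity for $T$ on $V$. This contradicts Lemma~\ref{lem:basic}(b).

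Hence $S$ is injective, and $S(V)\cap\fh=0$ by Lemma~\ref{lem:basic}(a). Equivariance and \eqref{eq:S} show that $\fs$ is a subalgebra. It is trace free, because $\fh$ is semisimple and $x\mapsto\tr S_x$ is an invariant functional on $V$. It acts irreducibly on $\Vb$, so it is semisimple by (A2). Its Killing form makes $\fh$ and $S(V)$ orthogonal, by Lemma~\ref{lem:basic}(a), and is therefore nondegenerate on $S(V)\cong V$.
\end{proof}

\subsection{Parallelism of the curvature}

\begin{proposition}\label{prop:parallel}
Every linear map $C:\Lambda^2(V\oplus\Vb)\to\fh$ with $\cyc\,C(X,Y)Z=0$ is zero. Consequently $\nabla R=0$.
\end{proposition}

\begin{proof}
For $x,y\in V$ and $\xi\in\Vb$, the two components of the cyclic identity are
\[
C(x,y)\xi=0,\qquad C(x,\xi)y=C(y,\xi)x.
\]
The first gives $C(V,V)=0$, and likewise $C(\Vb,\Vb)=0$. By the second, the trilinear form $(C(x,\xi)y,z)$ on $V$ is symmetric in $x,y$. It is also skew in $y,z$, so it vanishes. Thus $C=0$.

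The holonomy algebras form a parallel bundle containing the values of $R$, so each $\nabla_XR$ takes values in $\fh$. Differentiating \eqref{eq:bianchi} shows that $C=\nabla_XR$ satisfies the cyclic identity.
\end{proof}

\section{The non-adjoint case}\label{sec:general}

In \S\ref{subsec:nomizu} and \S\ref{subsec:weight} we assume that $V$ is not adjoint.

\subsection{Commuting pairs in the Nomizu algebra}\label{subsec:nomizu}
Following Nomizu \cite{Nomizu}, extend the bracket of $\fh$ to $\fg=\fh\oplus V\oplus\Vb$ by
\[
[A,X]=AX,\qquad [X,Y]=-R(X,Y)-T(X,Y)\qquad(A\in\fh,\ X,Y\in V\oplus\Vb).
\]
Since $T$ and $R$ are parallel, this is a Lie algebra: the Jacobi identity consists of the invariance of $T$ and $R$, the identity \eqref{eq:bianchi}, and the second Bianchi identity $\cyc\,R(T(X,Y),Z)=0$.

The subspaces $\fq=\fh\oplus V$ and $\qb=\fh\oplus\Vb$ are complex conjugate subalgebras. The action of $\fq$ on $\fg/\fq=\Vb$ is $A+x\mapsto A-S_x$, which is an isomorphism onto $\fs$. So $\fq$ and $\qb$ are semisimple.

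\begin{lemma}\label{lem:semisimple}
The Lie algebra $\fg$ is semisimple.
\end{lemma}

\begin{proof}
Its radical $\fr$ meets $\fq$ and $\qb$ trivially. Suppose that $\fr\neq0$. Since the $\fh$-module $\fg/\fq$ is irreducible, $\fg=\fq\oplus\fr$ and $\fr\cong\Vb$. The proper submodule $[\fr,\fr]$ is zero, so the subalgebra $\qb$ is the graph of a cocycle $f:\fq\to\fr$. By (A3), $f(X)=[X,r]$ for some $r\in\fr$. As $f$ vanishes on $\fh$, the vector $r$ is fixed by $\fh$, and so $r=0$. This gives $\qb=\fq$, which is false.
\end{proof}

By Proposition~\ref{prop:S} we have $V\cong V^*\cong\Vb$. Fix a complex linear $\fh$-isomorphism $V\to\Vb$, $y\mapsto y'$.

\begin{proposition}[Commuting pairs]\label{prop:commute}
For every $y\in V$ we have $[y,y']=0$.
\end{proposition}

\begin{proof}
Let $B$ be the Killing form of $\fg$. On $\fq$ it is the trace form of a faithful representation, hence nondegenerate by (A1). By Lemma~\ref{lem:basic}(a), $\fh$ is $B$-orthogonal to $V$ and $\Vb$, so $B$ is nondegenerate on $V$. Schur's lemma gives a constant $c$ such that $B(x,y')=c\,B(x,y)$ for all $x,y\in V$. This also holds for $x\in\fh$, where both sides vanish. So for all $X\in\fq$,
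\[
B(X,[y,y'])=B([X,y],y')=c\,B([X,y],y)=c\,B(X,[y,y])=0 .
\]
Exchanging the roles of $V$ and $\Vb$ shows that $[y,y']$ is orthogonal to $\qb$ as well. Since $\fq+\qb=\fg$ and $B$ is nondegenerate, $[y,y']=0$.
\end{proof}

Polarization gives $[x,y']=-[y,x']=[x',y]$. We can therefore define two equivariant \emph{skew} products $\circ$ and $*$ on $V$ by
\begin{equation}\label{eq:products}
[x,y']=[x',y]\equiv x\circ y+(x*y)'\pmod{\fh}.
\end{equation}
They are the two components of $-T$ on $V\times\Vb$. Since $S\ne0$, both are nonzero.

\subsection{The highest weight}\label{subsec:weight}
Choose a Cartan subalgebra of $\fh$ and a system of positive roots. Let $\lambda$ be the highest weight of $V$, and let $V_0$ be the zero weight space. As $V$ is self-dual, its lowest weight is $-\lambda$. Choose vectors $v_\pm$ of weights $\pm\lambda$ with $(v_+,v_-)=1$.

\begin{lemma}\label{lem:cyclic}
If $W$ is an $\fh$-module and $F:V\times V\to W$ is a nonzero equivariant bilinear map, then $F(v_+,v_-)\ne0$.
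\end{lemma}

\begin{proof}
The subspace $\{w:F(v_+,w)=0\}$ is stable under the positive root vectors. If it contains $v_-$, it is all of $V$. In that case the submodule $\{u:F(u,V)=0\}$ contains $v_+$, and $F=0$.
\end{proof}

\begin{proposition}\label{prop:root}
The weight $\lambda$ is a root of $\fh$.
\end{proposition}

\begin{proof}
For $y\in V_0$ write $y\circ v_+=a(y)v_+$ and $y*v_+=b(y)v_+$. Apply Lemma~\ref{lem:cyclic} with $W=V^*$ and $F(u,w)(y)=(y\circ u,w)$. The nonzero functional $F(v_+,v_-)$ vanishes on the spaces of nonzero weight and equals $a$ on $V_0$. So $a\neq0$, and in the same way $b\neq0$. Choose $y\in V_0$ with $a(y)b(y)\ne0$.

Suppose that $\lambda$ is not a root. Then the $\lambda$-weight space of $\fg$ has the basis $v_+,v_+'$. It is preserved by $\ad y$ and $\ad y'$, since $y$ and $y'$ have weight zero. By \eqref{eq:products}, and because $\fq$ and $\qb$ are subalgebras, these two operators have matrices of the form
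\[
\begin{pmatrix}s&a(y)\\0&b(y)\end{pmatrix},
\qquad
\begin{pmatrix}a(y)&0\\b(y)&t\end{pmatrix}.
\]
The upper left entry of their commutator is $a(y)b(y)\neq0$. This contradicts $[y,y']=0$.
\end{proof}

\begin{proposition}\label{prop:g2}
The algebra $\fh$ is of type $\Gtwo$, and $V$ is its seven-dimensional irreducible module.
\end{proposition}

\begin{proof}
The root $\lambda$ belongs to one simple ideal of $\fh$, so the other simple ideals act trivially on $V$. Hence $\fh$ is simple. As $V$ is not adjoint, the dominant root $\lambda$ is not the highest root. By (A4) there are two root lengths and $\lambda$ is short. Normalize $|\lambda|^2=1$, so that the long roots have squared length $2$ or $3$. In the second case (A4) gives the assertion. We exclude the first.

Choose a long root $\gamma$ with $\langle\lambda,\gamma\rangle>0$. This number is a Cartan integer and is at most $\sqrt2$, so it equals $1$. Write $s_\alpha$ for the reflection in a root $\alpha$. Then $\delta=-s_\lambda\gamma=2\lambda-\gamma$ is a long root, with $\langle\lambda,\delta\rangle=1$ and $\langle\gamma,\delta\rangle=0$. Therefore
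\[
s_\delta s_\gamma\lambda=\lambda-\gamma-\delta=-\lambda .
\]
Let $\sigma=n_\delta n_\gamma\in\mathrm{GL}(V)$ be the lift of $s_\delta s_\gamma$ given by (A5). It is a product of exponentials of long root vectors, so it preserves $(\cdot,\cdot)$ and $\circ$. It exchanges the lines $\C v_+$ and $\C v_-$. Since $(\sigma v_+,\sigma v_-)=1$, we have $\sigma v_+=cv_-$ and $\sigma v_-=c^{-1}v_+$ for some $c\neq0$.

No weight of $V$ is longer than $\lambda$. Hence the long root vectors annihilate $V_0$, and $\sigma$ fixes $V_0$ pointwise. As $v_+\circ v_-\in V_0$, we get
\[
v_+\circ v_-=\sigma(v_+\circ v_-)=v_-\circ v_+=-\,v_+\circ v_- .
\]
Thus $v_+\circ v_-=0$, contrary to Lemma~\ref{lem:cyclic}.
\end{proof}

\subsection{Proof of the classification in Theorem~\ref{thm:main}}
Proposition~\ref{prop:parallel} gives $\nabla R=0$. By Proposition~\ref{prop:g2}, either $V$ is adjoint or it is the seven-dimensional module of $\Gtwo$. The group $H$ is the connected subgroup of $\mathrm U(V)$ whose Lie algebra is the compact real form $\Lie(H)$ of $\fh$. So $(H,V)$ is equivalent to a pair in (i) or (ii). By Schur's lemma, an equivalence of irreducible unitary representations is a multiple of a unitary one. Finally, an orthonormal basis of $\fk$ or $\R^7$ is a unitary basis in which $H\subseteq\mathrm{SO}(n)$. \qed

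\section{Realization of the list}\label{sec:examples}

We take the $\Gtwo$ example from \cite[\S5.2]{Ni} and arrange the adjoint examples so that they obey the same formulas. In each case $M=G/L$, where $L$ is compact and connected and acts on a Euclidean space $E$. The action preserves a nonzero product $\times$ for which $\langle x\times y,z\rangle$ is alternating. Writing $\fl=\Lie(L)$, we give equivariant injections $A,B:E\to\Lie(G)$ such that $\fm=A(E)\oplus B(E)$ is a complement of $\fl$ and
\begin{equation}\label{eq:brackets}
[A_x,A_y]_\fm=-A_{x\times y},\qquad
[A_x,B_y]=B_{x\times y},\qquad
[B_x,B_y]_\fm=-\tfrac13A_{x\times y}.
\end{equation}
Moreover, the components $[B_x,B_y]_\fl$ will span $\fl$.

\subsection{The adjoint representations}
Let $G=K\times K^\C$, regarded as a real group, and let $L$ be the diagonal copy of $K$. Take $E=\fk$ with an invariant inner product and $x\times y=[x,y]$. Put $A_x=(-2x,x)$ and $B_x=(0,ix)$, where $i$ is the complex structure of $\Lie(K^\C)$. With $u=[x,y]$,
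\[
[A_x,A_y]=2(u,u)-A_u,\qquad [A_x,B_y]=B_u,\qquad [B_x,B_y]=-\tfrac23(u,u)-\tfrac13A_u .
\]
This proves \eqref{eq:brackets}. The spanning property follows from $[\fk,\fk]=\fk$.

\subsection{The representation of \texorpdfstring{$\Gtwo$}{G2}}
Let $G=\mathrm{SO}_0(7,1)$ and $L=\Gtwo\subset\mathrm{SO}(7)$. Take $E=\R^7$ with the octonionic cross product, which satisfies $x\times(x\times z)=\langle x,z\rangle x-|x|^2z$. Put
\[
A_x=(z\mapsto x\times z)\in\so(7),\qquad
B_x=\begin{pmatrix}0&x\\x^{\mathsf T}&0\end{pmatrix}.
\]
Then $\so(7)=\fl\oplus A(E)$, orthogonally for the trace form. Matrix multiplication gives $[A_x,B_y]=B_{x\times y}$ and $[B_x,B_y]=xy^{\mathsf T}-yx^{\mathsf T}$. The latter matrices span $\so(7)$, which gives the spanning property. The third formula in \eqref{eq:brackets} follows from
\[
\tr(A_uA_z)=-6\langle u,z\rangle,\qquad \tr([B_x,B_y]A_z)=2\langle x\times y,z\rangle .
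\]
The expression $P(x,y,z)=x\times(y\times z)-\langle x,z\rangle y+\langle x,y\rangle z$ vanishes for $x=y$ and for $y=z$, so it is alternating. The identity $P(x,y,z)-P(y,x,z)=2P(z,x,y)$ says that
\[
[A_x,A_y]=-2A_{x\times y}-3[B_x,B_y],
\]
and the first formula in \eqref{eq:brackets} follows.

\subsection{The Hermitian structure and its holonomy}
Define an invariant almost Hermitian structure on $M$ by
\[
JA_x=-3B_x,\qquad JB_x=\tfrac13A_x,\qquad
g(A_x+B_y,A_x+B_y)=9|x|^2+|y|^2 .
\]
Let $\nabla$ be the canonical connection of the decomposition $\fl\oplus\fm$. It makes every $G$-invariant tensor parallel, its torsion is $T(X,Y)=-[X,Y]_\fm$, and its holonomy algebra is spanned by the operators $\ad([X,Y]_\fl)|_\fm$ with $X,Y\in\fm$ \cite[Ch.~X, \S\S2 and 4]{KN}. Thus $\nabla g=\nabla J=0$, the torsion is parallel and nonzero, and $H$ is the image of $L$.

The space $V$ is spanned by the vectors $Z_x=A_x+3\sqrt{-1}\,B_x\in\fm\otimes_\R\C$. So $V\cong E\otimes_\R\C$ is the required irreducible representation. By \eqref{eq:brackets}, $[Z_x,Z_y]_\fm=2Z_{x\times y}$. Hence $T(V,V)\subseteq V$, which together with $\nabla J=0$ shows that $J$ is integrable. Finally, the parallel form $\omega=g(J\cdot,\cdot)$ satisfies
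\[
d\omega(B_x,B_y,B_z)=\cyc\,\omega(T(B_x,B_y),B_z)=-3\langle x\times y,z\rangle ,
\]
so $g$ is not K\"ahler. The proof of Theorem~\ref{thm:main} is complete. \qed

\section{The two canonical connections}\label{sec:canonical}

\begin{proof}[Proof of Theorem~\ref{thm:canonical}]
Let $\nabla$ satisfy the hypotheses of Theorem~\ref{thm:main}. If it is the Chern connection, then $T(V,\Vb)=0$, so the right side of \eqref{eq:bianchi} vanishes on arguments of mixed type. By \eqref{eq:S} the left side vanishes on arguments of pure type. Proposition~\ref{prop:parallel}, applied to $C=R$ at every point, gives $R=0$. This contradicts $\fh\ne0$.

If $\nabla$ is the Bismut connection, then $g(T(\cdot,\cdot),\cdot)$ is alternating. So $S_x$ is the negative transpose of $T(x,\cdot)\in\mathfrak{gl}(V)$. In particular $T$ is nonzero on $V\times V$. Transposing \eqref{eq:S} gives $R(x,y)z=\cyc\,T(T(x,y),z)$ for $x,y,z\in V$. By \eqref{eq:bianchi} this cyclic sum equals three times itself. Hence $T$ is a Lie bracket on $V$ (compare \cite[Theorem 4.1]{Ni-JGA}), and $V$ is adjoint by Lemma~\ref{lem:basic}(b).

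For the converse we recall the example of \cite[\S5.1]{Ni}. For left-invariant fields $X=a+ib$ and $Y=c+id$ on $K^\C$, with $a,b,c,d\in\fk$, set $g(X,Y)=\langle a,c\rangle+\langle b,d\rangle$ and $\nabla_XY=2[a,Y]$. Then
\[
T(X,Y)=3[a,c]+[b,d]+i([a,d]+[b,c]),\qquad R(X,Y)=2\ad([a,c]+[b,d]).
\]
The connection form takes values in $\ad\fk$, which annihilates $g$, $J$ and $T$, so these tensors are parallel. The form $g(T(\cdot,\cdot),\cdot)$ is alternating, and the values of $R$ span $\ad\fk$. So $\nabla$ is the Bismut connection and $H=\Ad(K)$.
\end{proof}

\appendix
\section{The facts on Lie algebras used above}

All algebras and modules are complex and finite dimensional.
\begin{enumerate}
\item[(A1)] Every derivation of a semisimple Lie algebra is inner, and the trace form of each of its faithful representations is nondegenerate \cite[\S\S5.3, 6.2]{Hum}.

\item[(A2)] A nonzero subalgebra of $\mathfrak{sl}(W)$ which acts irreducibly on $W$ is semisimple \cite[\S19.1]{Hum}.

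\item[(A3)] (Whitehead's lemma.) Let $\fq$ be semisimple and let $W$ be a $\fq$-module. Every cocycle, that is, every linear map $f:\fq\to W$ with $f([X,Y])=Xf(Y)-Yf(X)$, has the form $f(X)=Xw$ for some $w\in W$ \cite[Ch.~III]{Jac}.

\item[(A4)] An irreducible root system has at most two root lengths. The roots of each length form one Weyl orbit, which spans the ambient space. The highest root is the only dominant root of maximal length. If there are two lengths, the ratio of their squares is $2$ or $3$. The ratio $3$ occurs only for $\Gtwo$, whose dominant short root is the highest weight of its seven-dimensional irreducible module \cite[\S\S10.4, 11.4, 24.3]{Hum}.

\item[(A5)] In an irreducible module of a semisimple Lie algebra, the highest weight has multiplicity one and no weight is longer. If $e_{\pm\alpha}$ are the root vectors of an $\mathfrak{sl}_2$-triple, then $n_\alpha=\exp(e_\alpha)\exp(-e_{-\alpha})\exp(e_\alpha)$ maps the space of weight $\mu$ onto that of weight $s_\alpha\mu$ \cite[\S\S13.4, 20.2, 21.2]{Hum}.
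\end{enumerate}

\end{document}
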